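# Correlated Randomized Benchmarking of Large Devices with Gate-Dependent Crosstalk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crosstalk depends on which gates are running, and its total strength grows with the size of a device. We prove that correlated randomized benchmarking tolerates both effects, provided the noise on each subsystem is below a constant. Every correlator then decays as a single exponential, for arbitrary state preparation and measurement errors, after a transient whose logarithmic dependence on the device size is optimal. The decays define fixed-weight error rates that fall off exponentially with weight and distance. To leading order, these rates measure the physical crosstalk that no change of frame can remove. For local noise of bounded degree, all the rates can be estimated from logarithmically many shots, with no trusted gates and no knowledge of the interaction graph.

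---

Quantum error correction relies on errors being local as well as rare, so a large processor needs a trustworthy measurement of its correlated errors. McKay, Cross, Wood and Gambetta introduced correlated randomized benchmarking (corrRB) for this purpose [1]. They run simultaneous RB [2] on $m$ subsystems, fit the decays of all $2^m$ correlators, and convert the decays into errors of definite weight and location. Their derivation twirls a single error map that is common to all gates. It also relies on a readout correction matrix of exponential size.

Later and concurrent work made such measurements scalable [3,4], down to logarithmically many shots [5,6], by assuming that the single-qubit gates are perfect or have gate-independent noise. For crosstalk this assumption is a serious restriction. Drive spillover depends on the neighbor's pulse, and even a static $ZZ$ coupling gives a different error for every pair of pulses.

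Gate-dependent noise has its own RB theory [7–11], which treats the whole layer of gates as a small perturbation. The general theorem of Helsen *et al.* requires the layer to be within average diamond distance $1/9$ of ideal [10]. Heinrich, Kliesch and Roth, whose framework includes variants of corrRB, use a condition on each irreducible representation. They ensure it by letting the error per gate shrink inversely with the system size [11]. At a fixed error rate per qubit, however, the diamond distance of a large layer typically approaches its maximum. Keeping only a few qubits does not help, because their coupling to the others makes their evolution non-Markovian.

Here we replace these global conditions by a threshold on the noise per subsystem. To our knowledge this is the first proof of exponential RB decay under general gate-dependent local noise whose total strength grows with the device. We first prove the decay law. Next we bound the weight and locality of the measured errors and relate them to the physical noise. Finally we count the shots needed to estimate them. The proofs combine the transfer-operator view of RB [9,10] with space-time cluster expansions of the kind developed for weakly interacting spins [12,13]. All results are analytical.

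## Theory

Divide $n$ qubits into subsystems $1,\dots,m$ of dimensions $d_i=2^{n_i}$. Let $G$ be the product of their Clifford groups and $\mathcal P\subset G$ the Pauli group, both modulo phases. A layer $g=(g_1,\dots,g_m)$ is run for unit time by ideal Hamiltonian drives, one per subsystem, each determined by its own $g_i$.

The noise is a finite collection of *sources*. Source $a$ acts only on a nonempty set $X_a$ of subsystems, and depends on $g$ only through the gates in $X_a$. It is one of the following:

- a Lindbladian $\mathcal L_{a,g}(s)$ added to the drive, of strength $J_a=\max_g\int_0^1\|\mathcal L_{a,g}(s)\|_\diamond\,ds$;
- a channel $\mathcal E_{a,g}$ applied at a fixed point in the layer, of strength $J_a=\max_g\|\mathcal E_{a,g}-\mathrm{id}\|_\diamond$.

This covers miscalibration, relaxation, residual couplings and spillover, with no assumption about geometry. Write $\mathcal G_g$ for the resulting noisy layer. We assume throughout that

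$$\max_i\sum_{a:\,i\in X_a}6^{|X_a|}J_a\le\nu\le\frac1{18},\qquad \theta:=9\nu .\tag{1}$$

Fix a nontrivial product of $Z$ operators on each subsystem, and let $Z_S$ be the product of these over a set $S$ of subsystems. Let $\chi_Q(P)=\pm1$ according as $P$ commutes or anticommutes with $Q$, and put $\chi=\chi_{Z_S}$. We use the sequences of Ref. [1] with a random Pauli compiled into the last gate, as in Refs. [3,4,14].

**Summary of the procedure.**

1. Draw $g^{(1)},\dots,g^{(l)}\in G$ and $P\in\mathcal P$ independently and uniformly.
2. Apply these $l$ layers, then the single noisy layer $P(g^{(l)}\cdots g^{(1)})^{-1}$, and measure every qubit.
3. For each $S$ of interest, score the shot by $\chi(P)$ times the measured value of $Z_S$. Call the expected score $F_S(l)$.
4. Fit $F_S(l)$ to $A_S\alpha_S^l$, and convert the decays to rates with Eq. (13) or Eq. (17).

No readout correction is applied. We call the state preparation and measurement (SPAM) *local* if it consists of ideal preparation of $|0\cdots0\rangle$ and ideal readout, with further sources after the first and before the second that are counted in Eq. (1).

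**Theorem 1.** *There are numbers $\alpha_S\in(0,1]$, determined by the noisy layers alone, with the following properties for every $m$ and $S$.*

*(a) Let $l_0=\lceil\ln(3m)/\ln(1/\nu)\rceil$. For any initial state and any measurement there is an $A_S$ such that*

$$|F_S(l)-A_S\alpha_S^l|\le 11\,e^{3r\nu|S|}\,(\alpha_S/r)^{\,l-l_0}\tag{2}$$

*for all $l\ge l_0$ and $2\le r\le1/\theta$.*

*(b) For local SPAM, $|\ln A_S|\le\frac32\nu|S|$, and for all $l\ge1$,*

$$|\ln F_S(l)-\ln A_S-l\ln\alpha_S|\le|S|\,\theta^l .\tag{3}$$

In Eq. (2), $r=1/\theta$ gives the fastest convergence and $r=2$ the smallest prefactor. Equation (3) controls the relative error, even for a correlator of all $m$ subsystems. The rest of this section proves the theorem.

*The transfer operator.* Fix $S$. Consider operator-valued functions $O$ on $G$ that satisfy $O(hP)=\chi(P)O(h)$ for $P\in\mathcal P$, with norm $\|O\|=\max_h\|O(h)\|_\infty$. This space is a tensor product over subsystems. Define

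$$(\mathcal TO)(h)=\mathbb E_g\,\mathcal G_g^*[O(gh)],$$

where $*$ denotes the dual map under the trace pairing. The operator $\mathcal T$ is a contraction. Let $\rho$ be the initial state and $M$ the observable actually recorded for $Z_S$, so that $\|M\|_\infty\le1$. Then

$$F_S(l)=\mathrm{Tr}\big[\rho\,(\mathcal T^lO_M)(I)\big],\qquad O_M(h)=\mathbb E_P\,\chi(P)\,\mathcal G^*_{Ph^{-1}}(M).\tag{4}$$

The function $O_M$ lies in our space and has norm at most one.

Without noise, $\mathcal T$ becomes $(\Pi O)(h)=hBh^\dagger$ with $B=\mathbb E_k\,k^\dagger O(k)k$. Substituting $k\to kP$ gives $PBP=\chi(P)B$ for every Pauli $P$, so $B\propto Z_S$. Hence

$$\Pi O=\langle O\rangle\,\omega,\qquad\omega(h)=hZ_Sh^\dagger,\qquad\langle O\rangle=2^{-n}\,\mathbb E_h\mathrm{Tr}[\omega(h)O(h)].$$

Here $\|\omega\|=\langle\omega\rangle=1$ and $|\langle O\rangle|\le\|O\|$. Moreover $\omega=\bigotimes_i\omega_i$ and $\Pi=\prod_i\Pi_i$, where each $\Pi_i$ is a contraction and is a rank-one projector on subsystem $i$. For $i\notin S$, $\omega_i$ is the identity operator.

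*Expansion in noise events.* Multiply every $\mathcal L_a$ and $\mathcal E_a-\mathrm{id}$ by a complex number $z$ with $|z|\le1/\theta$. The physical device is $z=1$. Put $j_a=e^{|z|J_a}-1$. Since $|z|J_a\le1/54$,

$$\sum_{a:\,i\in X_a}6^{|X_a|}j_a\le\sigma:=1.01|z|\nu<0.1123,\qquad e^{3\sigma}<\sqrt2 .$$

For a set $\mathcal A$ of sources, let $\mathcal T_{\mathcal A}$ be the transfer operator with only those sources on. Put $D_{\mathcal A}=\sum_{\mathcal B\subseteq\mathcal A}(-1)^{|\mathcal A\setminus\mathcal B|}\mathcal T_{\mathcal B}$, so that $\mathcal T=\sum_{\mathcal A}D_{\mathcal A}$. Link two sources when their supports overlap. We use three facts.

(i) $D_{\mathcal A}$ is a tensor product of one block for each connected component of $\mathcal A$ and of $\Pi_i$ on each untouched subsystem. This holds because the gates $g_i$ are independent.

(ii) A block has norm at most the product of its $j_a$, even when tensored with the identity. Indeed, it contains exactly those terms of the Dyson series around the ideal drive in which each of its sources appears at least once.

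(iii) A block whose support misses $S$ annihilates the product of the $\omega_i$ on that support. This holds because the layers preserve the trace for every $z$.

An *event* $(a,t)$ is a source at an integer time, and it covers the cells $(i,t)$ with $i\in X_a$. Two events are adjacent if their supports overlap and their times differ by at most one. A *polymer* $\gamma$ is a finite connected set of events. Two polymers are compatible if no event of one equals or is adjacent to an event of the other. Write $X_\gamma$ for the subsystems that $\gamma$ touches, $\|\gamma\|=\sum_{(a,t)\in\gamma}|X_a|$, and $j^\gamma=\prod_{(a,t)\in\gamma}j_a$.

Expanding every factor of $\mathcal T^l$ gives a sum of terms $W(\Gamma)=D_{\mathcal A_1}\cdots D_{\mathcal A_l}$, one for each set $\Gamma$ of events at times $1,\dots,l$. Each uncovered cell carries a rank-one projector, which cuts the wire of that subsystem.

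Let $\gamma$ be a component of $\Gamma$ with no event at time $1$ or $l$. Every cell just before or after one of its cells is either covered by $\gamma$ or uncovered. All its wires are therefore cut, and it contributes a scalar:

$$W(\Gamma)=w(\gamma)\,W(\Gamma\setminus\gamma),\qquad w(\gamma)=\langle W(\gamma)\omega\rangle,\qquad|w(\gamma)|\le j^\gamma .$$

The weight $w(\gamma)$ is invariant under time translation and depends on $S$ only through $S\cap X_\gamma$. It vanishes if that intersection is empty, by (iii) applied at the latest time of $\gamma$.

*Convergence.* We claim that

$$\sum_{\gamma\text{ covers }(i,t)}(3\sqrt2)^{\|\gamma\|}j^\gamma\le\sigma .\tag{5}$$

Give the event $v=(a,t)$ the weight $x_v=(3\sqrt2)^{|X_a|}j_a$. Let $s_k(v)$ be the total weight of trees of events that are rooted at $v$ and have depth at most $k$. Then $s_0(v)=x_v$ and $s_{k+1}(v)\le x_v\exp\sum_{v'\sim v}s_k(v')$. Each neighbor of $v$ covers one of $3|X_a|$ cells. By induction, $s_k(v)\le x_ve^{3\sigma|X_a|}\le6^{|X_a|}j_a$. Every polymer has a spanning tree, so Eq. (5) follows.

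We use the Kotecký–Preiss criterion [15] in the form of Ref. [16, Theorem 1]. Suppose that $|w|\le u$, and that some $f\ge0$ satisfies

$$\sum_{\gamma'\text{ incompatible with }\gamma}u(\gamma')e^{f(\gamma')}\le f(\gamma)\quad\text{for all }\gamma .$$

Then for any finite collection of polymers, the partition function, meaning the sum of $\prod w$ over its compatible families, equals $\exp\sum_C\Phi(C)$. The *clusters* $C$ are the tuples of polymers with a connected incompatibility graph. Their weights are $\Phi(C)=\varphi(C)\prod_{\gamma\in C}w(\gamma)$, where $\varphi$ depends only on that graph. The theorem also gives $\sum_{C\ni\gamma}|\varphi(C)|\prod_{\gamma'\in C}u(\gamma')\le u(\gamma)e^{f(\gamma)}$.

Take $u(\gamma)=3^{\|\gamma\|}j^\gamma$ and $e^{f(\gamma)}=2^{\|\gamma\|/2}$. A polymer incompatible with $\gamma$ covers one of at most $3\|\gamma\|$ cells, so Eq. (5) verifies the criterion. Put $\Psi(C)=|\varphi(C)|\prod_{\gamma\in C}j^\gamma$, which bounds $|\Phi(C)|$ for every $S$, and let $\|C\|=\sum_{\gamma\in C}\|\gamma\|$. We obtain

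$$\sum_{C\text{ covers }(i,t)}3^{\|C\|}\Psi(C)\le\sigma .\tag{6}$$

The times of a cluster form an interval of at most $\|C\|\le3^{\|C\|}/3$ integers. At most that many translates of $C$ are present at a given time. If $C$ meets a set $R$ of subsystems, at least one translate covers a cell $(i,0)$ with $i\in R$. Therefore

$$\sum_{C\text{ meets }R,\ \text{present at time }t}\Psi(C)\le\frac{\sigma|R|}3 .\tag{7}$$

By Eq. (5), the same bound holds for the sum of $2^{\|\gamma\|/2}j^\gamma$ over polymers.

Now define the analytic function

$$\ln\alpha_S(z)=\sum_{C\text{ starts at time }0}\Phi(C),\qquad\alpha_S=\alpha_S(1).\tag{8}$$

The number $\langle\mathcal T^l\omega\rangle$ is the partition function of all polymers at times $1,\dots,l$. It follows that $\langle\mathcal T^{l+1}\omega\rangle/\langle\mathcal T^l\omega\rangle\to\alpha_S(z)$. At $z=1$ the weights are real and $\mathcal T$ is a contraction, so $0<\alpha_S\le1$. The choice of $Z_S$ does not matter, since the translations $O(h)\mapsto O(hk)$ commute with $\mathcal T$ and relate the different choices.

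For $z$ in some neighborhood of zero, which may depend on $m$, finite-dimensional perturbation theory applies. It gives $\mathcal T$ one simple eigenvalue near $1$, with an analytic projector, and the remaining part of $\mathcal T$ is $O(z)$. The limit above identifies this eigenvalue as $\alpha_S(z)$. Thus $\mathcal R_l(z)=\alpha_S(z)^{-l}\mathcal T^l$ satisfies

$$\mathcal R_{l+1}(z)-\mathcal R_l(z)=O(z^l)\quad\text{as }z\to0 .\tag{9}$$

*Observables of small support.* Say that $O$ is supported in $R\supseteq S$ if $\Pi_iO=O$ for all $i\notin R$. Summing first over the polymers that avoid times $1$ and $l$ gives

$$\mathcal T^lO=\sum_\Gamma Z(\Gamma)\,W(\Gamma)O .$$

Here $\Gamma$ runs over compatible families of polymers present at time $1$ or $l$. The factor $Z(\Gamma)$ is the partition function of the remaining polymers compatible with $\Gamma$. By (iii), $W(\Gamma)O=0$ unless every polymer of $\Gamma$ meets $R$.

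Compare $\ln Z(\Gamma)$ with $l\ln\alpha_S$, which sums over the clusters that start at times $1,\dots,l$. They differ by clusters of two kinds. Those present at time $1$ or $l$ contribute at most $2\sigma|S|/3$, by Eq. (7). Those incompatible with $\Gamma$ contribute at most $\sigma\|\Gamma\|$, by Eq. (6). Since $e^\sigma\le\sqrt2$, the polymer version of Eq. (7) gives

$$\|\mathcal R_l(z)O\|\le e^{2\sigma|S|/3}\sum_\Gamma\prod_{\gamma\in\Gamma}2^{\|\gamma\|/2}j^\gamma\,\|O\|\le e^{4\sigma|R|/3}\|O\| .$$

By Eq. (9) and the Schwarz lemma on $|z|\le r$, we have $\|(\mathcal R_{l+1}-\mathcal R_l)O\|\le2e^{1.35r\nu|R|}r^{-l}\|O\|$ at $z=1$. So $\mathcal R_l$ has a limit $\mathcal R_\infty$ there, and for $2\le r\le1/\theta$,

$$\|(\mathcal R_l-\mathcal R_\infty)O\|\le4e^{1.35r\nu|R|}\,r^{-l}\,\|O\| .\tag{10}$$

*Arbitrary measurements.* A general $O_M$ involves all $m$ subsystems, and then Eq. (10) is exponentially large. We show that $l_0$ layers concentrate it near $S$, using a many-site version of Dobrushin's contraction argument [17]. Set $z=1$. For $U$ disjoint from $S$, define

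$$\delta_U(O)=\Big\|\prod_{i\in U}(1-\Pi_i)\,O\Big\|,\qquad N_y(O)=\sum_Uy^{|U|}\delta_U(O).$$

We claim that for $0\le y\le3/2$,

$$N_y(\mathcal TO)\le e^{\nu y|S|}\,N_{\nu y}(O).\tag{11}$$

Fix $U$, and group the terms $D_{\mathcal A}$ by the components $\gamma_1,\dots,\gamma_k$ of $\mathcal A$ that meet $U$. These components must cover $U$, or else a factor $1-\Pi_i$ kills the term. The sum over all other sources then gives the transfer operator of a physical device on the remaining subsystems, which is a contraction.

If $\gamma$ misses $S$, then by (iii) its block is unchanged when multiplied on the right by

$$1-\prod_{i\in X_\gamma}\Pi_i=\sum_{i\in X_\gamma}\Big(\prod_{i'\in X_\gamma,\ i'<i}\Pi_{i'}\Big)(1-\Pi_i).$$

Therefore

$$\delta_U(\mathcal TO)\le2^{|U|}\sum_{\{\gamma_1,\dots,\gamma_k\}}j^{\gamma_1}\cdots j^{\gamma_k}\sum_V\delta_V(O),$$

where $V$ picks one subsystem from each component that misses $S$.

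Multiply by $y^{|U|}$ and sum over $U$. Each component acquires a factor at most $(1+2y)^{|X_\gamma|}-1\le\frac23y\,4^{|X_\gamma|}$, by convexity in $y$. By Eq. (5), the components through one subsystem then have total weight at most $\frac23y\sigma\le\nu y$. Each element of $V$ thus costs $\nu y$, and the components meeting $S$ cost at most $(1+\nu y)^{|S|}$. This proves Eq. (11).

Put $O'=\mathcal T^{l_0}O_M$. Iterating Eq. (11) and using $\delta_U(O_M)\le2^{|U|}$ gives

$$N_{3/2}(O')\le e^{1.6\nu|S|}(1+3\nu^{l_0})^m\le e^{1+1.6\nu|S|}.$$

Expand $O'$ by inserting $\Pi_i+(1-\Pi_i)$ for every $i\notin S$. The term labeled by $U$ is supported in $S\cup U$ and has norm at most $\delta_U(O')$. Apply Eq. (10) to each term, noting that $e^{1.35r\nu}<3/2$:

$$\|(\mathcal R_{l-l_0}-\mathcal R_\infty)O'\|\le4e\cdot e^{(1.35r+1.6)\nu|S|}\,r^{-(l-l_0)}.$$

With Eq. (4) and $A_S=\alpha_S^{-l_0}\mathrm{Tr}[\rho\,(\mathcal R_\infty O')(I)]$, this proves (a).

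*Local SPAM.* Assign the preparation sources to time $1$. Assign the inversion layer and the readout sources to time $l+1$. Scale all sources by $z$. An uncovered cell at time $l+1$ supplies $\omega_i$, and one at time $1$ applies the factor of $\langle\cdot\rangle$ on subsystem $i$.

So $F_S(l)$ is itself a polymer partition function. By the arguments for (ii) and (iii), its weights are bounded by $j^\gamma$ and vanish unless $\gamma$ meets $S$. They equal $w(\gamma)$ when $\gamma$ avoids times $1$ and $l+1$.

Let $E_l(z)=\ln F_S(l)-l\ln\alpha_S$. Only clusters present at those two times survive in this difference, so Eq. (7) gives $|E_l(z)|\le4\sigma|S|/3$. This is at most $0.15|S|$ on the whole disc and at most $1.35\nu|S|$ at $z=1$. Equations (4) and (9) give $E_{l+1}-E_l=O(z^l)$. The Schwarz lemma then yields $|E_{l+1}(1)-E_l(1)|\le0.3|S|\theta^l$, and summing this series proves (b). ∎

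The delay $l_0$ in (a) is necessary up to a constant factor. Let qubit 1 be noiseless, take $S=\{1\}$, and let every other qubit skip its gate with probability $p$. Then $\alpha_S=1$ and we can take $\nu=12p$. The other qubits give independent outcomes with $\langle Z\rangle=p^{l+1}$, since any random gate that is applied erases their state on average.

Let the detector flip the reported bit of qubit 1 when the mean of the other outcomes exceeds $m^{-1/4}$. For large $m$, Hoeffding's inequality gives $F_S(l)\approx-1$ while $p^{l+1}\ge2m^{-1/4}$, and $F_S(l)\approx+1$ once $p^{l+1}\le m^{-1/4}/2$. The transient therefore lasts $\Omega(\ln m/\ln(1/\nu))$ layers.

## Weight and Locality of the Measured Errors

As in Ref. [1], let $\mathcal W_T$ be the channel that applies a uniformly random Pauli whose support is exactly the set $T$ of subsystems. Its eigenvalue on Paulis of support $S$ is $c_T(S)=\prod_{i\in S\cap T}(1-d_i^2)^{-1}$. We define rates $\lambda_T$ for nonempty $T$ by

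$$\ln\alpha_S=\sum_T\lambda_T\,[c_T(S)-1].\tag{12}$$

The gate-independent map $\Lambda_{\rm eff}=\prod_T\exp[\lambda_T(\mathcal W_T-\mathrm{id})]$ then has exactly the measured decays. This is the Clifford-symmetric form of a Pauli–Lindblad model [18]. The functions $c_T$, including $c_\emptyset=1$, form a product basis, and $\ln\alpha_\emptyset=0$. Inverting a $2\times2$ matrix on each subsystem gives

$$\lambda_T=\sum_S(-1)^{|S\cap T|}\ln\alpha_S\prod_{i\in S\cup T}(1-d_i^{-2})\prod_{i\notin S\cup T}d_i^{-2}.\tag{13}$$

Let $\ell(T)$ be the least number of sources in a connected family that covers $T$, or $\infty$ if there is none. We measure collections of rates per subsystem, with $\|x\|_{\rm loc}=\max_i\sum_{T\ni i}|x_T|$.

**Theorem 2.** *For every subsystem $i$ and every $k\ge1$,*

$$\sum_{T\ni i,\ \ell(T)\ge k}|\lambda_T|\le\theta^k/8 .\tag{14}$$

In particular $\|\lambda\|_{\rm loc}\le\theta/8$. If sources involve at most $b$ subsystems, then $\ell(T)\ge|T|/b$. Also, $\ell(T)$ is at least the diameter of $T$ in the graph joining subsystems that share a source. The rates thus decay exponentially in both weight and distance. They vanish exactly when $T$ spans uncoupled parts of the device, whatever the gate dependence within those parts.

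*Proof.* Let $X_C$ be the set of subsystems touched by a cluster $C$. As a function of $S$, $\Phi(C)$ depends only on $S\cap X_C$ and is bounded by $\Psi(C)$. By Eq. (13) it contributes at most $2^{|T|}\Psi(C)$ to $\lambda_T$, and only when $T\subseteq X_C$. Its total contribution is thus at most $3^{|X_C|}\Psi(C)$.

A cluster contributing to $\lambda_T$ has at least $\ell(T)$ events. By convexity, each $j_a$ at $z=1$ is at most $\theta$ times its value at $|z|=1/\theta$. Every cluster that starts at time $0$ and touches $i$ has a distinct translate covering $(i,0)$. Equation (6) at $|z|=1/\theta$, where $\sigma<1/8$, now gives Eq. (14). ∎

The coefficients $\epsilon_T$ of Ref. [1] follow from these rates. That model composes the maps $\mathrm{id}+q_T(\mathcal W_T-\mathrm{id})$, where $q_T=\epsilon_T(1-1/m_T)$ and $m_T=1+\prod_{i\in T}(d_i^2-1)$. Taking logarithms turns its fitting equation into $q=\lambda-\mathcal Q(q)$, where $\mathcal Q$ collects the terms of second and higher order.

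Every power of $\mathcal W_T$ is a probability mixture of the $\mathcal W_U$ with $U\subseteq T$. So for $|q_T|\le1/12$, the logarithmic series bounds the $\ell_1$ norm of the contribution of $T$ to $\mathcal Q$ by $2.4q_T^2$, and that of its derivative by $0.4$. Hence $q\mapsto\lambda-\mathcal Q(q)$ is a contraction of the ball $\|q\|_{\rm loc}\le\theta/6$. The fitting equation has a unique solution in this ball for every $m$, and $\|q-\lambda\|_{\rm loc}\le\theta^2/15$.

Rates may be negative, as in the anticorrelated example of Ref. [1]. When none is, deleting the factors with $|T|\ge2$ leaves a product channel. The crosstalk metric of Ref. [1], the diamond distance to the nearest product channel, then obeys $\eta(\Lambda_{\rm eff})\le2\sum_{|T|\ge2}\lambda_T$.

## Identifying the Physical Crosstalk

With gate-dependent noise, RB decays need not match the average error of the individual gates [7]. For a single decay, Polloreno, Proctor and Blume-Kohout showed that stochastic errors enter linearly and Hamiltonian errors enter through a gauge-invariant quadratic form [19]. We obtain such a formula for each support $T$, with a remainder that is uniform in $m$.

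Suppose every source is either a Hamiltonian or a dissipator. Let $\nu_H$ and $\nu_D$ be the left side of Eq. (1) for the two classes, and assume $\xi=\nu_H+\sqrt{\nu_D}\le1/18$. For an operator $B$, let $B_T$ be the part of its Pauli expansion with support exactly $T$, and put $\|B\|_2^2=2^{-n}\mathrm{Tr}\,B^\dagger B$.

Let $H_g$ be the error Hamiltonian integrated over layer $g$ in the interaction picture of the ideal drive, and put $\bar H=\mathbb E_gH_g$. From the jump operators $L_k$, define $\mu_T=\mathbb E_g\int_0^1\sum_k\|L_{k,T}\|_2^2\,ds$.

Conjugating all layers by a small unitary $e^{-iK}$ changes $H_g$ to $H_g+K-g^\dagger Kg$ at first order, and it leaves the decays unchanged. The coherent error on $T$ that survives every such change of frame is

$$\kappa_T=\min_K\,\mathbb E_g\|(H_g+K-g^\dagger Kg)_T\|_2^2 .$$

**Theorem 3.** *Define*

$$\lambda_T^{(2)}=\mu_T+\mathbb E_g\|(H_g-\bar H+g^\dagger\bar Hg)_T\|_2^2 .\tag{15}$$

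*Then $\|\lambda-\lambda^{(2)}\|_{\rm loc}\le(9\xi)^3/4$ and*

$$\mu_T+\kappa_T\le\lambda_T^{(2)}\le\mu_T+2\kappa_T .\tag{16}$$

At leading order, corrRB therefore reports an error on $T$ exactly when there is one that no change of frame removes.

*Proof.* Scale the Hamiltonians by $z$ and the dissipators by $z^2$. For $|z|\le1/(9\xi)$ we have $|z|\nu_H+|z|^2\nu_D\le1/9$, so the preceding estimates hold with $\sigma<1/8$. Thus $\lambda(z)$ is analytic and $\|\lambda(z)\|_{\rm loc}\le1/8$. By Cauchy's estimate, its terms of order three and higher sum to at most $(9\xi)^3/4$ at $z=1$.

It remains to compute the lower orders. Write $\mathcal T=\Pi+z\mathcal T_1+z^2\mathcal T_2+\cdots$ and $\mathcal H_B=i[B,\cdot\,]$. In the interaction picture, the dual of the error map of layer $g$ is

$$\mathrm{id}+z\mathcal H_{H_g}+z^2\big(\tfrac12\mathcal H_{H_g}^2+\mathcal H_{B_g}+\mathcal D_g^*\big)+O(z^3).$$

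Here $B_g$ is the second Magnus term and $\mathcal D_g$ is the integrated dissipator. A commutator has vanishing diagonal in the Pauli basis, so $\langle\mathcal T_1\omega\rangle=0$. Eigenvalue perturbation theory then gives $\ln\alpha_S=z^2(\langle\mathcal T_2\omega\rangle+\langle\mathcal T_1^2\omega\rangle)+O(z^3)$. From the definition of $\mathcal T$,

$$(\mathcal T_1^2\omega)(h)=\mathbb E_g\,\mathcal H_{H_g}\mathcal H_{g^\dagger\bar Hg}\,\omega(h).$$

Write $B=\sum_PB_PP$. The diagonal entry of $\mathcal H_B\mathcal H_{B'}$ at a Pauli $Q$ is $2\sum_PB_PB'_P[\chi_Q(P)-1]$. That of a dissipator with jump operator $L$ is $\sum_P|L_P|^2[\chi_Q(P)-1]$. Averaging over $Q=hZ_Sh^\dagger$ replaces $\chi_Q(P)$ by $c_T(S)$, where $T$ is the support of $P$.

The ideal drives are products over subsystems, so they preserve supports and the norms $\|L_T\|_2$. The coefficient of $z^2$ in $\lambda_T$ is therefore

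$$\mu_T+\mathbb E_g\|H_{g,T}\|_2^2+2\,\mathbb E_g\,2^{-n}\mathrm{Tr}[H_{g,T}\,g^\dagger\bar H_Tg].$$

Since $\mathbb E_g\,g^\dagger K_Tg=0$ for every $K$, we can decompose $H_{g,T}=B+g^\dagger B'g+Y_g$ orthogonally under $\mathbb E_g$. Here $B=\bar H_T$, and $Y_g$ is orthogonal to all functions of the first two forms. Both the expression above and Eq. (15) then equal $\mu_T+\|B+B'\|_2^2+\mathbb E_g\|Y_g\|_2^2$. Minimizing $\|B+K_T\|_2^2+\|B'-K_T\|_2^2$ gives $\kappa_T=\frac12\|B+B'\|_2^2+\mathbb E_g\|Y_g\|_2^2$, which proves Eq. (16). ∎

## Estimating the Rates on a Large Device

Equation (13) involves all $2^m$ decays, but Theorem 2 suggests that the low-weight ones suffice. Suppose each source involves at most $b$ subsystems and each subsystem is involved in at most $\Delta$ sources. The supports need not be known. Let $\bar\lambda$ be a known bound on $\|\lambda\|_{\rm loc}$ with $\nu^3\le\bar\lambda\le\theta/8$. The choice $\theta/8$ is always allowed, and a smaller one suits mostly coherent noise.

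**Theorem 4.** *Assume local SPAM, and let $\nu$ be below a constant depending on $b$ and $\Delta$. For $e^{-1/\nu}\le\delta\le1/2$, a total of*

$$N=O\big(\delta^{-2-c/\ln(1/\nu)}\ln(m/\beta)\big)$$

*shots at two sequence lengths gives estimates with $\|\hat\lambda-\lambda\|_{\rm loc}\le\delta\bar\lambda$, with probability at least $1-\beta$. Each shot uses a fresh sequence. The constants depend only on $b$ and $\Delta$.*

*Proof.* Put $k=\lceil6+2\ln(1/\delta)/\ln(1/\nu)\rceil$ and $s=bk$. Below, $K_1,K_2,K_3$ depend only on $b$ and $\Delta$, so each $K_j^k$ is $O(\delta^{-c/\ln(1/\nu)})$.

Define $\psi_U=\sum_{V\subseteq U}(-1)^{|U\setminus V|}\ln\alpha_V$, so that $\ln\alpha_S=\sum_{U\subseteq S}\psi_U$. The indicator of $U\subseteq S$ equals $\prod_{i\in U}(1-d_i^{-2})[1-c_{\{i\}}(S)]$. Hence

$$\lambda_T=(-1)^{|T|}\sum_{U\supseteq T}\psi_U\prod_{i\in U}(1-d_i^{-2}).\tag{17}$$

Inserting estimates $\hat\psi_U$ gives an error of at most $\max_i\sum_{U\ni i}2^{|U|}|\hat\psi_U-\psi_U|$.

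A cluster contributes at most $2^{|U|}\Psi(C)$ to $\psi_U$, and only when $U\subseteq X_C$. The proof of Theorem 2 then applies with $5^{|X_C|}$ in place of $3^{|X_C|}$, at a cost of at most $2^b$ per event. Take $\nu$ small enough that $2^b\theta\le\sqrt\nu$. Then

$$\sum_{U\ni i,\ \ell(U)>k}2^{|U|}|\psi_U|\le(2^b\theta)^k/8\le\delta\bar\lambda/8 .$$

Because the degree is bounded, at most $K_1^k$ sets $U\ni i$ have $\ell(U)\le k$. Each has at most $s$ elements.

Run lengths $l=\lceil1/\bar\lambda\rceil$ and $2l$. For every $V$ with $|V|\le s$, estimate $\ln\alpha_V$ by $l^{-1}\ln[\hat F_V(2l)/\hat F_V(l)]$. Equation (12) gives $|\ln\alpha_V|\le2s\bar\lambda$, so both signals are at least $e^{-6s}$ by Theorem 1(b). By Hoeffding's inequality, $O(\tau^{-2}e^{12s}s\ln(m/\beta))$ shots determine all of them to relative error $\tau\le1/2$, with probability at least $1-\beta$.

We will take $\tau=\delta K_2^{-k}$. Since $l\ge8/(9\nu)$ and $\delta\ge e^{-1/\nu}$, we have $2s\theta^l\le\tau$ for small enough $\nu$. Equation (3) then bounds the error of each $\ln\alpha_V$ by $5\tau\bar\lambda$. The error of each resulting $\psi_U$ with $|U|\le s$ is at most $t=5\cdot2^s\tau\bar\lambda$.

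Shrink each of these estimates toward zero by $t$, stopping at zero [20], and set $\hat\psi_U=0$ for $|U|>s$. Then $|\hat\psi_U-\psi_U|\le|\psi_U|$ for all $U$, and $|\hat\psi_U-\psi_U|\le2t$ for $|U|\le s$. The total error is at most $2^{s+1}K_1^kt+\delta\bar\lambda/8$, which is below $\delta\bar\lambda$ for a suitable $K_2$. The number of shots is $O(\delta^{-2}K_3^k\ln(m/\beta))$. ∎

The classical processing considers only the $m^{O(k)}$ sets of size at most $s$.

The shot count is nearly optimal for corrRB data. For $\delta\le1/6$, give every qubit independent depolarizing noise of rate $\bar\lambda/2$, except for one unknown qubit of rate $(\frac12+3\delta)\bar\lambda$. An estimate as in Theorem 4 identifies this qubit. At any length, its score has mean $e^{-(1+6\delta)x}$ in place of $e^{-x}$, for some $x>0$. One shot therefore has relative entropy at most $36\delta^2x^2/(e^{2x}-1)=O(\delta^2)$ from the uniform device. Fano's inequality requires $\Omega(\delta^{-2}\ln m)$ shots.

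## Conclusions

We have shown that correlated RB remains valid on devices of any size when the noise is gate-dependent, coherent or non-unital, as long as its strength on each subsystem is below a constant. The decays are single exponentials without readout correction. They define local rates with a physical meaning, and these rates can be estimated from logarithmically many shots. The proof of Theorem 1(a) uses only that each subsystem's group contains the Paulis, so it also covers the Pauli twirls of Ref. [4].

The analysis assumes Markovian, time-stationary noise without leakage. It does not replace Ref. [10] for small systems with nonlocal noise or for other groups. The constants are conservative: for pairwise sources alone, Eq. (1) allows a total diamond-norm strength of about $1.5\times10^{-3}$ per subsystem. The true threshold is open, as is the extension to sequences whose entangling gates connect different subsystems.
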